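\documentclass[oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,mathtools}

\title{Partial maps and injective objects in toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{scholium}[defn]{Scholium}

\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\defeq}{\vcentcolon=}
\DeclareMathOperator{\Sh}{Sh}

\begin{document}

\begin{abstract}
  We give a short, self-contained proof of the theorem of Harting and
  Blechschmidt that externally injective objects of an elementary topos are
  internally injective and that, granted Zorn's lemma, the converse holds in
  localic toposes. The proof uses neither flabbiness nor the stability of
  internal injectivity under base change. It rests on one observation about
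  unions of partial maps, which also yields the version for modules.
\end{abstract}

\maketitle
\thispagestyle{empty}

\noindent
In a topos, the maps from one object to another form both a set and an object.
Accordingly there are two ways of asking that maps into an object~$I$ extend
along monomorphisms: an external one, which demands actual extensions, and an
internal one, which is content with extensions that exist locally.

For sheaves on a locale, the two demands are equivalent. Roswitha Harting
discovered this for abelian groups~\cite[Proposition~2.1]{harting:injective},
and Ingo Blechschmidt established it for unstructured objects and for
modules~\cite[Theorem~3.8]{blechschmidt:flabby}; see
also~\cite[Section~13]{blechschmidt:phd}. The comparison makes injective
resolutions available in the internal language. It is the basis for the
internal descriptions of higher direct
images~\cite[Section~4]{blechschmidt:flabby} and of Ext
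sheaves~\cite{christensen-flaten}.

Blechschmidt's proof forms the object of all extensions of a given map, shows
in the internal language that this object is flabby, translates the result
into a statement about sheaves, and finally extracts a global section by Zorn's
lemma. The internal step applies injectivity to a subobject which depends on a
parameter. It therefore needs a further theorem, that internal injectivity is
stable under base change, and for modules that theorem in turn needs the
exactness of internal direct sums.

The purpose of this note is to show that these intermediate results become
unnecessary if Zorn's lemma is applied first, to the partial maps themselves.
Internal injectivity is then used for a single monomorphism of the topos, so
that its definition is all we need to know about it.
Section~\ref{sect:partial} contains an elementary lemma on partial maps, and
Section~\ref{sect:objects} the proof of the theorem.
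Section~\ref{sect:modules} treats modules. In Section~\ref{sect:conclusion} we
compare the argument with the earlier ones.

Passing to a maximal partial extension is a classical device, familiar from
Reinhold Baer's criterion~\cite{baer} and from the proof that flabbiness is
local~\cite[Section~II.3.1]{godement}, and we claim no priority for it. The
union in Lemma~\ref{lemma:union} is taken from the proof
of~\cite[Lemma~2.11]{blechschmidt:flabby}. For the content of Harting's papers
we rely on the accounts in~\cite{blechschmidt:flabby,flaten,waern}. The proofs
below assume only basic facts on toposes and their internal
language~\cite{maclane-moerdijk}.

\section{Partial maps}\label{sect:partial}

The reasoning in this section is intuitionistic, so its sets may be read as
objects of any elementary topos. Modules are left modules over a ring~$R$.

\begin{defn}
A \emph{partial map} from a set~$B$ to a set~$I$ is a map~$f : A \to I$ defined
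on a subset~$A \subseteq B$. We identify~$f$ with its graph, so that~$g$
extends~$f$ if and only if~$f \subseteq g$. A partial map between modules is
\emph{linear} if and only if it is a submodule of~$B \times I$, that is, if and
only if its domain is a submodule on which it is linear.
\end{defn}

\begin{lemma}\label{lemma:union}
Let~$\varphi$ be a truth value. Let~$f$ and~$g$ be partial maps from~$B$ to~$I$
such that~$g$ has domain~$\{ b \in B \,|\, \varphi \}$ and such that~$\varphi$
implies~$f \subseteq g$.
\begin{enumerate}
\item The union~$f \cup g$ is a partial map.
\item If~$f$ is linear and~$\varphi$ implies that~$g$ is linear,
then~$f \cup g$ is linear.
\end{enumerate}
\end{lemma}

\begin{proof}
Given two elements of~$f \cup g$, either both belong to~$f$ or at least one
belongs to~$g$. In the second case~$\varphi$ holds, so both belong to~$g$.
Single-valuedness and closure under linear combinations can be checked on two
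elements at a time, and are therefore inherited by~$f \cup g$. In~(2), the
zero element already lies in~$f$.
\end{proof}

In the topos of sheaves on a locale, an open~$U$ is a truth value, and the
corresponding subobject~$\{ b \in B \,|\, U \}$ is~$B \times U$.

\section{Injective objects}\label{sect:objects}

\begin{defn}\label{defn:injective}
Let~$I$ be an object of an elementary topos, and write~$[A,I]$ for the internal
Hom.
\begin{enumerate}
\item $I$ is \emph{externally injective} if and only if every
morphism~$A \to I$ extends along every monomorphism~$A \to B$.
\item $I$ is \emph{internally injective} if and only if restriction along every
monomorphism~$A \to B$ is an epimorphism~$[B,I] \to [A,I]$.
\end{enumerate}
\end{defn}

By \emph{Zorn's lemma} we mean the statement that a partially ordered set in
which every chain has a supremum contains an element~$m$ such that~$m \leq x$
implies~$m = x$. We do not assume the law of excluded middle.

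\begin{thm}\label{thm:objects}
Let~$\E$ be an elementary topos.
\begin{enumerate}
\item Every externally injective object of~$\E$ is internally injective.
\item If~$\E$ is localic and the metatheory satisfies Zorn's lemma, then every
internally injective object of~$\E$ is externally injective.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let~$I$ be externally injective and let~$A \to B$ be a monomorphism. The
evaluation morphism~$[A,I] \times A \to I$ extends along the
monomorphism~$[A,I] \times A \to [A,I] \times B$. The transpose of an extension
is a section of~$[B,I] \to [A,I]$.

(2) Write~$\E = \Sh(L)$ for a locale~$L$. Let~$I$ be internally injective and
let~$f_0$ be a morphism from a subsheaf of a sheaf~$B$ to~$I$. Consider the
partial maps from~$B$ to~$I$ which extend~$f_0$, ordered by inclusion as
subsheaves of~$B \times I$. The union of~$f_0$ and the members of a chain is
again a partial map, since any two of its sections lie locally in a common one
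of these subsheaves. So by Zorn's lemma, $f_0$ has a maximal partial
extension~$f : A \to I$.

Since~$[B,I] \to [A,I]$ is an epimorphism, the global section~$f$ of~$[A,I]$
has preimages locally. That is, $L$ is covered by the opens~$U$ for which there
is a morphism~$g : B \times U \to I$ agreeing with~$f$ on~$A \times U$. For any
such~$U$ and~$g$, the union~$f \cup g$ is a partial map by
Lemma~\ref{lemma:union}. By maximality it equals~$f$,
so~$B \times U \subseteq A$. As these opens cover~$L$, we have~$A = B$.
\end{proof}

Part~(1) is standard and is included for completeness; it is also recorded,
for instance, in~\cite[Proposition~5.5]{ye}.

\begin{rem}
Two familiar examples show that neither hypothesis in~(2) can be omitted. Work
in Zermelo--Fraenkel set theory, where every nonempty set is injective. In the
topos of sheaves on a discrete space, Hom objects, monomorphisms and
epimorphisms are computed pointwise, so every family of nonempty sets is
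internally injective. If it is externally injective, then extending
along~$0 \to 1$ gives a choice function. Hence the conclusion of~(2) implies
the axiom of choice. Similarly, a nontrivial group~$G$ acting on itself by
translation is internally injective in the topos of~$G$-sets, but has no global
element.
\end{rem}

\section{Injective modules}\label{sect:modules}

For modules over a ring~$R$ in a topos, Definition~\ref{defn:injective} is to
be read with linear morphisms and with the object~$[A,I]_R$ of linear maps. The
proof of part~(2) will carry over directly. The proof of part~(1) solved a
whole family of extension problems at once by forming their disjoint union, and
we need a linear replacement for that step.

We again argue intuitionistically. Let~$I$ be a module, let~$(B_x)_{x \in X}$
be a family of modules, and for each~$x \in X$ let~$f_x : A_x \to I$ be a
linear partial map on~$B_x$. For a subset~$S \subseteq X$, let~$M_S$ be the
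universal module equipped with linear maps
\[ e : I \to M_S \qquad\text{and}\qquad g_x : B_x \to M_S \quad (x \in S) \]
such that each~$g_x$ extends~$e \circ f_x$. It is the quotient of the set of
formal linear combinations of symbols~$e(i)$ and~$g_x(b)$ by the least
congruence enforcing the module axioms and the stated conditions. This
construction can be carried out in any topos with a natural numbers object.

\begin{lemma}\label{lemma:amalgam}
The map~$e : I \to M_X$ is injective.
\end{lemma}

\begin{proof}
Call a subset of~$X$ finite if it is Kuratowski-finite, that is, generated
from~$\emptyset$ by steps~$S \mapsto S \cup \{x\}$, where we need not know
whether~$x \in S$. The finite subsets are directed and have union~$X$. So by
the universal properties, $M_X$ is the directed colimit of the~$M_S$ with~$S$
finite, and~$M_\emptyset = I$. An element which vanishes in a directed colimit
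vanishes at some stage. By induction it therefore suffices to show that each
map~$M_S \to M_{S \cup \{x\}}$ is injective.

A linear map~$M_{S \cup \{x\}} \to N$ amounts to a pair of linear
maps~$u : M_S \to N$ and~$v : B_x \to N$ such that~$v$
extends~$u \circ e \circ f_x$ and such that~$v = u \circ g_x$ if~$x \in S$.
Together, these two conditions say that~$v$ extends~$u \circ h$, where
\[ h \defeq (e \circ f_x) \cup
  \{ (b, g_x(b)) \,|\, \text{$b \in B_x$ and $x \in S$} \}
  \subseteq B_x \times M_S. \]
By Lemma~\ref{lemma:union}, applied to the truth value~``$x \in S$'', this is a
linear partial map. Writing~$D \subseteq B_x$ for its domain, we obtain
\[ M_{S \cup \{x\}} \cong
  (M_S \oplus B_x) / \{ (h(d), -d) \,|\, d \in D \}. \]
If~$(m,0) = (h(d),-d)$, then~$d = 0$ and hence~$m = 0$.
\end{proof}

\begin{thm}\label{thm:modules}
Let~$R$ be a ring in an elementary topos~$\E$ with a natural numbers object.
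Then both parts of Theorem~\ref{thm:objects} hold for~$R$-modules in~$\E$.
\end{thm}

\begin{proof}
(1) Let~$I$ be externally injective. Given a family~$(f_x)_{x \in X}$ as above,
indexed by an object~$X$ of~$\E$, Lemma~\ref{lemma:amalgam} provides a
monomorphism~$e : I \to M_X$ of modules in~$\E$. It has a linear
retraction~$r$, and then~$r \circ g_x$ extends~$f_x$ for all~$x \in X$. For a
submodule~$A \subseteq B$, take~$X \defeq [A,I]_R$, $A_x \defeq A$,
$B_x \defeq B$ and~$f_x \defeq x$. The morphism~$x \mapsto r \circ g_x$ is a
section, not necessarily linear, of~$[B,I]_R \to [A,I]_R$.

(2) Repeat the proof of Theorem~\ref{thm:objects}(2) with linear partial maps.
The union of~$f_0$ and a chain is linear for the same reason that it is
single-valued. The local preimages~$g$ are now linear over~$U$, so~$f \cup g$
is linear by Lemma~\ref{lemma:union}(2).
\end{proof}

\begin{rem}\label{rem:localic}
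For a localic topos, Lemma~\ref{lemma:amalgam} can be skipped in favor of the
usual extension by zero. Let~$A \subseteq B$ be a submodule and
let~$g : A \times U \to I$ be a section of~$[A,I]_R$ over an open~$U$. By
Lemma~\ref{lemma:union}, $\{(0,0)\} \cup g$ is a linear partial map on~$A$, and
hence on~$B$. If~$I$ is externally injective, this map extends to~$B$, giving a
preimage of~$g$.
\end{rem}

Applications often use a third notion, the validity of the statement~``$I$ is
injective'' in Mike Shulman's stack semantics~\cite{shulman}. Spelled out, it
says that for every object~$X$, every extension problem for the pullback of~$I$
to~$\E/X$ has a solution after pulling back along some epimorphism~$Y \to X$.
The arguments above cover this notion as well.

\begin{scholium}\label{scholium:stack}
Assume Zorn's lemma. For objects and for modules in a localic topos,
injectivity in the stack semantics is equivalent to internal and to external
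injectivity.
\end{scholium}

\begin{proof}
If~$I$ is externally injective, then extension problems over~$X$ are solvable
with~$Y = X$. For objects, this is because morphisms to~$X \times I$ over~$X$
are just morphisms to~$I$; for modules, it was shown in the proof of
Theorem~\ref{thm:modules}(1).

If~$I$ is injective in the stack semantics and~$A \to B$ is a monomorphism,
extend the evaluation map over~$X = [A,I]$. This yields an
epimorphism~$Y \to [A,I]$ which factors through~$[B,I] \to [A,I]$, and likewise
for modules. So~$I$ is internally injective. Part~(2) of
Theorems~\ref{thm:objects} and~\ref{thm:modules} closes the circle.
\end{proof}

\section{Conclusion}\label{sect:conclusion}

Theorems~\ref{thm:objects} and~\ref{thm:modules}
are~\cite[Theorem~3.8]{blechschmidt:flabby} and its version for modules, with
the same hypotheses. Their proofs are intuitionistic apart from Zorn's lemma,
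as is required for the application to higher direct images, where the theorem
is itself interpreted in a topos. The savings are as follows.

\begin{enumerate}
\item Stability of internal injectivity under base change
(\cite[Theorem~1.1]{harting:injective},
\cite[Proposition~3.7]{blechschmidt:flabby}) is not used. For localic toposes
and under Zorn's lemma it is now a consequence, by
Scholium~\ref{scholium:stack}.

\item Flabby sets, flabby objects and flabby sheaves do not appear. This
removes the flabbiness of the object of extensions, the comparison of internal
with external flabbiness, and the existence of global
elements~\cite[Lemma~2.11, Propositions~3.3 and~3.4]{blechschmidt:flabby}.
In their place stand Lemma~\ref{lemma:union} and two paragraphs about sheaves.

\item For modules on a locale, neither implication needs internal direct sums
(Remark~\ref{rem:localic}). The converse implication does not even need a sum
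of two submodules, since the union in Lemma~\ref{lemma:union} is already a
submodule. One argument thus serves for objects and for modules.

\item For modules in a general topos, the exactness of internal direct sums was
previously imported. It is due to Harting~\cite{harting:coproduct}. The modern
proof by Jarl Taxer{\aa}s Flaten~\cite{flaten}, summarized by David
W\"arn~\cite{waern}, describes a direct sum as a colimit over the category of
finite sets mapping to the index set, which is shown to be filtered.
Lemma~\ref{lemma:amalgam} contains this exactness: for~$I = \bigoplus_x A_x$,
with the canonical maps as the~$f_x$, we have~$M_X = \bigoplus_x B_x$. Its
proof shares the idea of reducing to finitely many summands, but needs no
auxiliary category and no description of equality in a direct sum. The
undecidability of~``$x \in S$'' is dealt with by the same lemma that proves the
converse implication.
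\end{enumerate}

\end{document}
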